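\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\K{\mathbb K}
\def\CP{\mathbb{C}P}
\def\ku{\K[\![u]\!]}
\def\kuu{\K(\!(u)\!)}
\def\F{\mathfrak F}
\def\PP{\mathscr P}
\def\E{\mathcal E}
\def\eps{\varepsilon}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Wall-crossing in equivariant Floer cohomology]{Wall-crossing in equivariant Floer cohomology\\ and Hilbert--Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

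\begin{abstract}
Ritter and \v{Z}ivanovi\'c computed the equivariant symplectic cohomology of Calabi--Yau and Fano symplectic $\C^*$-manifolds, and proved a localisation theorem for free weights. We drop the Calabi--Yau and Fano hypotheses, and we find the exact defect of localisation for all other weights. The main step shows that the Smith normal form of the continuation map across a single period has no quantum corrections: it is read off from a symplectic quotient at infinity. We prove that equivariant Floer cohomology is free at every slope, and we give a fixed point formula for the size of the associated Young diagrams. We also compute the Hilbert--Poincar\'e polynomials for a class of Calabi--Yau vector bundles that includes cotangent bundles of flag varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $(Y,\omega,I,\varphi)$ be a symplectic $\C^*$-manifold in the sense of Ritter--\v{Z}ivanovi\'c \cite{RZ1}. Thus $\varphi$ is a pseudoholomorphic $\C^*$-action whose circle part has a proper moment map $H$, and near infinity $Y$ has a proper pseudoholomorphic map to a convex end that turns the circle action into the Reeb flow. Quiver varieties, Higgs moduli spaces and semiprojective toric manifolds are examples. Throughout, we work within the Floer-theoretic foundations of \cite{RZ1,RZ2,RZ3}. Section \ref{Sec conventions} states what we take from them.

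A {\bf weight} $(a,b)\in\Z^2$ makes the circle act on loops by $(\theta\cdot x)(t)=\varphi_{a\theta}x(t-b\theta)$. Let $\K$ be the Novikov field, of characteristic zero. In \cite{RZ3} this action is used to define $\ku$-modules
$$
V=E^-QH^*(Y),\qquad W_\lambda=E^-HF^*(H_\lambda),\qquad W=E^-SH^*(Y)=\varinjlim W_\lambda,
$$
and continuation maps $c_\lambda:V\to W_\lambda$ and $c:V\to W$. Here $\lambda>0$ is a {\bf generic slope}, meaning that it is not the period of a non-constant orbit. The $E^\infty$-theory is obtained by inverting $u$, and the $E^+$-theory by taking coefficients in $\mathbb F=\kuu/u\ku$.

The main theorems of that paper \cite[Thms.\,1.6, 1.10, 1.14]{RZ3} compute $W$ when $c_1(Y)\in\R_{\geq0}[\omega]$, and show that $E^\infty c$ is an isomorphism for so-called free weights. The invariant factors of $c_\lambda$ then define a filtration on quantum cohomology and a Hilbert--Poincar\'e polynomial. Several questions remain open there. Torsion in $W_\lambda$ is not excluded at fractional slopes \cite[Sec.\,6.8]{RZ3}. The kernel of $c$ is not computed for the other weights. The polynomial is unknown even for $T^*\CP^1$ at slope $2$ \cite[Sec.\,11.3]{RZ3}.

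A basic difficulty is that Floer cylinders of positive energy can join orbits of the same period. The contribution of a period is therefore known only as the limit of an energy spectral sequence \cite[Thm.\,1.6]{RZ2}. We prove that this spectral sequence always collapses.

\subsection{Freeness and wall-crossing}
Let $\F=\sqcup\,\F_\alpha$ be the fixed locus and $y=\dim H^*(Y)=\dim H^*(\F)$. For a rational number $p=l/m>0$ in lowest terms, put
$$
B_p=Y^{\Z/m}\cap\{H=h\}\quad (h\gg0),\qquad\qquad \kappa_p=\tfrac12\dim H^*(B_p).
$$
The closed manifold $B_p$, which may be empty or disconnected, parametrises the orbits of period $p$ on a high level set. Let $\mathbf e_p\in H^2(B_p/S^1;\Q)$ be the Euler class of $B_p\to B_p/S^1$. A weight $(a,b)\neq(0,0)$ is {\bf free} if $ab\leq0$ or $B_{a/b}=\emptyset$. Write $p^\pm$ for generic slopes just above and below $p$, and
$$\psi_p:W_{p^-}\to W_{p^+}$$
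for the continuation map. Its cone is the {\bf local complex} $C_p$, generated by orbits in $B_p$.

\begin{thm}[Collapse]\label{Thm collapse}
For every weight and every $p$, there is an isomorphism of $\ku$-modules
$$H(C_p)\cong H^*_{S^1}(B_p;\K)\otimes_{\K[u]}\ku,$$
where $S^1$ acts on $B_p$ by $\varphi_{(a-pb)\theta}$. The non-equivariant local Floer cohomology is $H^*(B_p;\K)$.
\end{thm}

\begin{thm}[Wall-crossing]\label{Thm wall}
Let $(a,b)$ be any weight.
\begin{enumerate}
\item For every generic $\lambda$, the module $W_\lambda$ is free of rank $y$. Moreover, $W_\lambda/uW_\lambda=HF^*(H_\lambda)$ is isomorphic to $\bigoplus H^*(\F_\alpha;\K)$, up to grading shifts of the summands.
\item If $a\neq pb$, then $\psi_p$ is injective, with cokernel $H^*(B_p/S^1;\K)$ on which $u$ acts by $\mathbf e_p$. So for $j\geq1$ the invariant factors $u^j$ of $\psi_p$ correspond to the Jordan blocks of size $j$ of $\mathbf e_p$.
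\item If $a=pb$, then $\psi_p$ has $y-\kappa_p$ invariant factors equal to $1$, and the other $\kappa_p$ are zero.
\end{enumerate}
\end{thm}

Part (1) was known just above integer slopes, and when $H^{\mathrm{odd}}(Y)=0$ \cite{RZ1,RZ3}. For the weight $(0,0)$, part (3) says that the non-equivariant map $HF^*(H_{p^-})\to HF^*(H_{p^+})$ has nullity exactly $\kappa_p$.

\subsection{Equivariant symplectic cohomology and localisation for all weights}
Let $E_0\subset QH^*(Y)$ be the generalised $0$-eigenspace of the rotation class $Q_\varphi$ of \cite{RZ1}. Put $e=\dim E_0$ and $s=\dim SH^*(Y)$, so $y=s+e$.

\begin{thm}\label{Thm main}
Let $Y$ be any symplectic $\C^*$-manifold and $(a,b)\neq(0,0)$ any weight. Put $\kappa=\kappa_{a/b}$ if $ab>0$, and $\kappa=0$ otherwise. Then $\kappa\leq e$, and $c:E^-QH^*(Y)\to E^-SH^*(Y)$ is isomorphic to
$$
\mathrm{id}\oplus\mathrm{incl}\oplus0:\ \ku^s\oplus\ku^{e-\kappa}\oplus\ku^{\kappa}\longrightarrow\ku^s\oplus\kuu^{e-\kappa}\oplus\kuu^{\kappa}.
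$$
The last two summands of the source form a canonical submodule, whose reduction modulo $u$ is $E_0$. Moreover $E^\infty SH^*(Y)\cong\kuu^y$ and $E^+SH^*(Y)\cong\mathbb F^s$.

In particular $E^\infty c$ has rank $y-\kappa$, so it is an isomorphism if and only if the weight is free.
\end{thm}

For $a/b=l/m>0$, the exact sequence of a pair and Poincar\'e duality identify $\kappa$ with the nullity of $H^*_c(Y^{\Z/m})\to H^*(Y^{\Z/m})$. So the failure of localisation is measured by the degeneracy of the intersection form of $Y^{\Z/m}$.

\subsection{Young diagrams and Hilbert--Poincar\'e series}
Let the weight be free, and let $u^{j_1(p)},\ldots,u^{j_y(p)}$ be the invariant factors of $c_{p^+}$, for $p\geq0$. Following \cite{RZ3}, the exponents are the rows of the {\bf Young diagram} $\mathcal Y_p$, and $f_p(t)=\sum_i t^{j_i(p)}$ is the {\bf filtration polynomial}. It is the Hilbert--Poincar\'e polynomial of $QH^*(Y)=V/uV$, filtered by the images $\PP^p_j$ of the submodules $c_{p^+}^{-1}(u^jW_{p^+})$.

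\begin{thm}\label{Thm size}
For every free weight, $\PP^p_1=\ker(QH^*(Y)\to HF^*(H_{p^+}))$, and the number of boxes of $\mathcal Y_p$ is
$$
f_p'(1)=\sum_{0<q\leq p}\dim H^*(B_q/S^1)=\sum_\alpha\dim H^*(\F_\alpha)\sum_w\operatorname{sign}(w)\,\big\lfloor |w|\,p\big\rfloor .
$$
Here $w$ runs over the non-zero weights of $\varphi$ at $\F_\alpha$, with multiplicity.
\end{thm}

For vector bundles we can find the whole filtration. Let $X$ be a connected projective manifold of dimension $n$, with Poincar\'e polynomial $P_X(t)$. Let $Y$ be the total space of a holomorphic subbundle $\E\subset X\times\C^L$ of rank $r\geq1$, with the restriction of a product K\"ahler form and the scaling action. The free weights are those with $a-jb\neq0$ for all integers $j\geq1$.

\begin{thm}\label{Thm bundles}
Suppose that $c_1(Y)=0$, the weight is free, and $k\in\N$ satisfies $rk\geq n$. Assume that either
\begin{enumerate}
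\item $\mathbb P(\E)\to\CP^{L-1}$ is semismall, and $a-b,\ldots,a-kb$ have the same sign (e.g.\ $ab\leq0$); or
\item $X$ is Fano, and $k$ is sufficiently large in terms of $\E,a,b$.
\end{enumerate}
Then
$$f_k(t)=t^{rk-n}P_X(t)\qquad\text{and}\qquad \PP^k_j=H^{\geq j+n-rk}(X;\K).$$
\end{thm}

\subsection{Simple examples: $T^*(G/P)$, $T^*\CP^1$, $\mathcal O_{\CP^m}(-1)$}

\begin{ex}
Let $X=G/P$ be a flag variety. It is Fano, and the moment map $T^*X\to\mathfrak g^*$ is semismall \cite{BM}. So $Y=T^*X$ has $f_k=t^{n(k-1)}P_X(t)$ for all $k\geq1$ when $ab\leq0$, and for all large $k$ for any free weight.
\end{ex}

\begin{ex}\label{Ex TCP1}
For $Y=T^*\CP^1$, the two candidates $f_k=t^{k-1}+t^{k+1}$ and $f_k=2t^k$ are found in \cite[Sec.\,11]{RZ3}, and the first is shown to occur infinitely often. We prove that it occurs whenever $\sum_{j=1}^k(a-jb)^{-1}\neq0$. For a given free weight this covers every $k\geq1$ with at most one exception, and there is no exception if $ab\leq0$.
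\end{ex}

\begin{ex}
For $Y=\mathcal O(-1)\to\CP^m$ we have $y=m+1$ and $e=1$ \cite{R14}. By Theorem \ref{Thm size}, $\PP^k_1\subset E_0$, so $\mathcal Y_k$ has at most one row, and it has $(m+1)k$ boxes. Thus $f_k=m+t^{(m+1)k}$ for every free weight.

For $m=1$ this corrects the value $1+t^k$ in \cite[Sec.\,13]{RZ3}. The computation there looks for a differential of order $u$ on $B_1=S^3$, and omits the classical differential of order $u^2$ that computes $H^*_{S^1}(S^3)$.
\end{ex}

\subsection{Comparison with the literature}
Localisation for loop rotation on Liouville manifolds is due to Zhao \cite{Zh}, and Calabi--Yau and Fano toric manifolds are treated in \cite{RZ4}. Extending the abstract module structure of $W$ beyond the Calabi--Yau and Fano cases is a matter of algebra. The geometric work goes into Theorem \ref{Thm collapse}, which gives the value of $\kappa$ and the number of boxes.

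The operator used in its proof is a local version of the connections of Seidel \cite{Se} and Liebenschutz-Jones \cite{LJ2}. The guiding idea is Givental's \cite{Gi}: the action functional is a moment map for loop rotation, so it should be perfect, as in the theory of Atiyah--Bott and Kirwan \cite{AB,Ki}. In algebraic geometry, the quantum connection is similarly used to recover shift operators from their classical limits \cite{MO,Ir}. For closed manifolds, Atallah--Shelukhin \cite{AS} obtain related vanishing results for Hamiltonian diffeomorphisms of finite order, by Smith theory. Our addition is an auxiliary circle that fixes $B_p$. It makes the connection effective at fractional periods and for every weight, including those with $b=0$.

\begin{rmk}[What remains open]
We do not obtain a closed formula for $f_p$ on an arbitrary $Y$. Theorem \ref{Thm wall} gives the Smith form of each $\psi_q$, but these do not determine the Smith form of their composite. We also do not decide the exceptional value of $k$ in Example \ref{Ex TCP1}. One such case is $(a,b)=(3,2)$, $k=2$.
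\end{rmk}

\section{Algebra: $\ku$-modules and complexes with a connection}

All complexes are $\Z/2$-graded and free of finite rank. Let $\Lambda\subset\K$ be the ring of Novikov series $\sum n_iT^{\eps_i}$ with $\eps_i\geq0$. In Lemmas \ref{Lemma minimal} and \ref{Lemma connection} the base field is $\R$.

\subsection{Modules over $\ku$}

\begin{lm}\label{Lemma modules}
\begin{enumerate}
\item For a complex $C$ over $\ku$, the numbers $\dim_\K H(C/u^NC)$, $N\geq1$, determine the module $H(C)$. If $\dim H(C/uC)\leq\operatorname{rank}H(C)$, then $H(C)$ is free and $H(C)/uH(C)=H(C/uC)$.
\item Let $W$ be a torsion-free $\ku$-module with $\dim W/uW=s<\infty$. Then $W_{\mathrm{div}}=\bigcap_ju^jW$ is a $\kuu$-vector space, and $W/W_{\mathrm{div}}$ is free of rank $s$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) The complex is a sum of $\rho$ copies of $\ku$ and of two-term complexes $u^{j_i}:\ku\to\ku$. Hence $\dim H(C/u^NC)=N\rho+2\sum\min(N,j_i)$, and both claims follow.

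(2) This is classical \cite{Ka}. As $W$ is torsion-free, $u$ is bijective on $W_{\mathrm{div}}$. So $W/W_{\mathrm{div}}$ is torsion-free and $u$-adically separated, with reduction $W/uW$. Since $\ku$ is complete, lifts of a basis of $W/uW$ generate it. It is therefore free of rank $s$.
\end{proof}

\subsection{Minimal models and connections}
Let $(K,d)$ be a complex over $\Lambda$, with $d=\sum T^\eps d_\eps$ in some basis. Its {\bf zero-energy part} is the complex of vector spaces with differential $d_0$. Call the cohomology of that complex $\mathcal H$.

\begin{lm}\label{Lemma minimal}
After a change of basis $\Phi\equiv\mathrm{id}$ modulo $T^{>0}$, the complex $K$ is the direct sum of a contractible complex and a {\bf minimal model} $(\mathcal H\otimes\Lambda,\partial)$ with $\partial_0=0$. The exponents in $\partial$ are sums of exponents in $d$. In particular $\dim_\K H(K\otimes\K)\leq\dim\mathcal H$, with equality if and only if $\partial=0$.
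\end{lm}
\begin{proof}
Split the zero-energy part as $\mathcal H\oplus L^+\oplus L^-$, with $d_0\mathcal H=0$ and $d_0:L^+\cong L^-$. Let $\pi$ be the projection to $L^-\otimes\Lambda$. Then $L^+$ and $dL^+$ span a contractible subcomplex. A complementary subcomplex is $\ker\pi\cap\ker\pi d$. It is the graph of a map $\mathcal H\otimes\Lambda\to L^+\otimes\Lambda$ which vanishes modulo $T^{>0}$, and which is obtained by inverting $\pi d|_{L^+}$ by a geometric series.
\end{proof}

Let $\eps(K)\in(0,\infty]$ be the lowest exponent in $\partial$. It is the smallest exponent of a torsion summand $\Lambda/T^\eps$ of $H(K)$, so it is a homotopy invariant. A dot will denote $T\,\partial/\partial T$, so $\dot d=\sum\eps T^\eps d_\eps$.

\begin{lm}\label{Lemma connection}
Suppose that $A,U$ are even $\Lambda$-linear endomorphisms of $K$ with
\begin{equation}\label{Eq connection}
dU=Ud,\qquad dA-Ad=\pm\,U\dot d.
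\end{equation}
Let $\eta,\chi$ be the maps that $A,U$ induce on $\mathcal H$. Assume that they commute, and that $\eta^n=0$. If $\eps=\eps(K)$ is finite, then $\chi^{2n}\partial_\eps=0$.
\end{lm}
\begin{proof}
Put $d'=\Phi^{-1}d\Phi$. Then $\dot d'=\Phi^{-1}\dot d\,\Phi+[d',\Phi^{-1}\dot\Phi]$. So \eqref{Eq connection} holds for $d'$, with
$$U'=\Phi^{-1}U\Phi,\qquad A'=\Phi^{-1}A\Phi\pm U'\Phi^{-1}\dot\Phi,$$
and these agree with $U,A$ modulo $T^{>0}$. Both $d'$ and $\dot d'$ are block diagonal. Take the $\mathcal H$-block of the second equation, and then the coefficient of $T^\eps$. This gives $[\partial_\eps,\eta]=\pm\eps\chi\partial_\eps$. Taking the commutator with $\eta$ a total of $2n$ times gives $(\eps\chi)^{2n}\partial_\eps$. It also gives zero, because $\eta^n=0$.
\end{proof}

\subsection{Graded maps in general position}
In this subsection $\mathcal H=H^*(X;\K)$, for a closed oriented $2n$-manifold $X$. Call a parity-preserving linear map $\gamma:\mathcal H\to\mathcal H$ {\bf transverse} if it induces isomorphisms $\mathcal H^{\leq i}\to\mathcal H/\mathcal H^{<2n-i}$ for all $i$. By Poincar\'e duality these spaces have equal dimensions, so transversality is the non-vanishing of finitely many minors.

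\begin{lm}\label{Lemma transverse}
Let $c:\mathcal H[u]\to\mathcal H[u]$ be $\K[u]$-linear and homogeneous of degree $2\rho\geq2n$, where $|u|=2$ and $\K$ lies in degree zero. Suppose that $\gamma=c|_{u=1}$ is transverse. Then there are homogeneous bases of the source and target in which $c$ is diagonal, with entry $u^{\rho-n+i}$ on the source basis vectors of degree $i$.
\end{lm}
\begin{proof}
Let $G_i=\mathcal H^{\leq i}\cap\gamma^{-1}\mathcal H^{\leq2n-i}$. By transversality for $i$, the top component of $\gamma v$ defines an isomorphism $G_i\to\mathcal H^{2n-i}$. By transversality for $i-1$, we have $G_i\cap\mathcal H^{\leq i-1}=0$. So $G_i$ has the parity of $i$, and the top component of $v$ defines an isomorphism $G_i\to\mathcal H^i$.

For $v$ in a basis of $G_i$, insert powers of $u$ to make $v$ and $\gamma v$ homogeneous, of degrees $i$ and $2n-i$. As $i$ varies, we obtain bases $\tilde v$ and $\tilde w$ of $\mathcal H[u]$. Comparing degrees gives $c\tilde v=u^{\rho-n+i}\tilde w$.
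\end{proof}

\section{Equivariant Floer theory: conventions}\label{Sec conventions}

\subsection{Standing assumptions}
We keep the technical hypotheses under which \cite{RZ1,RZ2,RZ3} define their invariants. In particular, sphere bubbling is taken to have codimension at least two in the Borel-parametrised moduli spaces, as the classical construction of the equivariant theory requires. We use this for Borel models of a circle and of a two-torus, and we impose no other condition on $c_1(Y)$.

Trajectories are counted with weight $T^{\text{energy}}$, and Hamiltonians are functions $H_\lambda=g(H)$ of the moment map. Transversality is achieved by small perturbations of $I$. In \cite{RZ2}, a given perturbation controls solutions up to an energy bound, which tends to infinity as the perturbation shrinks. Chain-level identities are accordingly read modulo an arbitrarily high power of $T$. This is harmless below, because the proof of Theorem \ref{Thm collapse} uses only a bounded range of energies.

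The counts are integers, and our assertions are unaffected by extending the base field. So we may take the base field to be $\R$.

\subsection{Results that we use}
\begin{enumerate}
\item[(F1)] The module $W_\lambda$ is the cohomology of a finite free $\ku$-complex whose reduction modulo $u$ computes $HF^*(H_\lambda)$, compatibly with continuation maps, and $W_{0^+}=V$ \cite[Sec.\,5]{RZ3}. One may use the Hamiltonian $\lambda H$. Its $1$-orbits are the points of $\F$, and its zero-energy trajectories are Morse trajectories in $\F$.
\item[(F2)] For $k\in\N$, the Seidel isomorphism identifies $W_{k^+}$ with $E^-QH^*(Y)$ for the weight $(a-kb,b)$. This is free of rank $y$ \cite[Secs.\,6.1, 6.7]{RZ3}.
\item[(F3)] The map $QH^*(Y)\to SH^*(Y)$ is surjective, with kernel $E_0$ \cite{RZ1}.
\item[(F4)] For suitable $g$, the Morse--Bott--Floer complex is filtered by periods (\cite{RZ2}, and \cite[Secs.\,6.6, 9]{RZ3}). So $W_\lambda$ changes only at the discrete set of $p$ with $B_p\neq\emptyset$, where there is a long exact sequence
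\begin{equation}\label{Eq LES}
\cdots\to W_{p^-}\xrightarrow{\psi_p}W_{p^+}\to H(C_p)\to W_{p^-}\to\cdots.
\end{equation}
The differential of $C_p$ counts cascades all of whose orbits lie in $B_p$. Its zero-energy part is the equivariant Morse complex of $B_p$, with coefficients in an orientation local system.
\end{enumerate}
The local system is stated to be trivial in \cite[Thm.\,1.6]{RZ2} when $c_1(Y)=0$. The usual argument by complex linearity (compare \cite{MR}) applies in general.

\begin{lm}
The orientation local systems on $B_p$ and on $\F$ are trivial.
\end{lm}
\begin{proof}
Up to the orientation line of $B_p$, the fibre at $x\in B_p$ is the orientation line of a Cauchy--Riemann operator on a cap. Its asymptotic operator is the Hessian of the action at $x$, shifted by a small weight.

The Hessian for $pH$ is complex linear, since $\varphi$ preserves $I$. The Hessian for $g(H)$ differs from it by a term $g''(h)\,dH(\cdot)\nabla H$. Scale this term to zero. By the Morse--Bott property the kernel remains $T_xB_p$ until the last moment, when it gains the line $\R\nabla H$. Hence our local system differs from that of a complex linear family at most by $\R\nabla H$ and $\det TB_p$. Both are trivial, as $TB_p\oplus\R\nabla H=TY^{\Z/m}|_{B_p}$ is complex. Finally, complex linear operators are canonically oriented, compatibly with gluing. For $\lambda H$ along $\F$, the Hessian is already complex linear.
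\end{proof}

\section{The energy spectral sequence collapses}

Fix $p=l/m$ and an integer $N\geq1$. Abbreviate $B=B_p\subset\{H=h\}$ and $n=\dim_\C Y$.

\subsection{An auxiliary circle}
Let $G=S^1\times S^1$ act on the loop space $\mathcal LY$, the first factor with weight $(a,b)$ and the second with weight $(l,m)$. The second factor fixes every loop $x(t)=\varphi_{pt}x(0)$ of $B$. For $M\geq0$ put $S_M=S^{2N-1}\times S^{2M+1}$, and
$$
P=S_M\times_G\mathcal LY,\qquad Y_M=S_M\times_GY,\qquad X_M=S_M\times_GB=X_0\times\CP^M .
$$
Here $X_0=S^{2N-1}\times_{S^1}B$. Let $u,z$ be the degree two generators for $S_M/G=\CP^{N-1}\times\CP^M$.

The Hamiltonian and $I$ are $G$-invariant. So we can carry out the Borel construction of the local complex over $\CP^{N-1}\times\CP^M$, using the standard Morse functions on the factors. The period filtration concerns individual Floer cylinders, so it persists. We obtain a complex $(K_M,d)$ over $\Lambda$ with the following properties.
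\begin{itemize}
\item Its zero-energy cohomology is $H^*(X_M)=H^*(X_0)[z]/z^{M+1}$.
\item For $M=0$, we have $K_0\otimes\K=C_p/u^NC_p$.
\item For $M'\leq M$, the subspace $\CP^{M'}\subset\CP^M$ is invariant under the gradient flow. So $K_{M'}$ is a quotient of $K_M$, and on zero-energy cohomology the quotient map sets $z^{M'+1}=0$.
\item Its homotopy type over $\Lambda$ does not depend on the auxiliary data, because continuation maps for a fixed Hamiltonian have non-negative energy.
\end{itemize}
A trajectory $\gamma$ is a path in $P$, made of Floer cylinders and of gradient segments in $B$, over a gradient line in the base. Since $H$ is constant on $B$, the gradient segments sweep out no area, and the energy $\eps(\gamma)$ equals the $\omega$-area of $\gamma$.

\subsection{The connection}

\begin{prop}\label{Prop connection}
There are even $\Lambda$-linear endomorphisms $A,U$ of $K_M$ that satisfy \eqref{Eq connection}. On $H^*(X_M)$, the map $U$ induces cup product by $\chi=bu+mz$, and $A$ induces cup product by a class $\eta$ with $\eta^n=0$.
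\end{prop}

\begin{proof}
{\bf Step 1: the incidence conditions.}
Let $\mathcal C=S_M\times_G(S^1\times\mathcal LY)\to P$ be the bundle of domains of the loops, where $(\theta_1,\theta_2)\in G$ rotates $S^1$ by $b\theta_1+m\theta_2$. There is an evaluation map $\mathcal C\to Y_M$. The circle bundle $\mathcal C$ is pulled back from $\CP^{N-1}\times\CP^M$, and its Euler class is $\chi$, for suitable signs of the generators. Choose a generic section $\zeta$ of the associated line bundle on that base, and let $\Delta\subset P$ be its zero set. Off $\Delta$, we have the section $\zeta/|\zeta|$ of $\mathcal C$, and evaluating there gives a map
$$\sigma:P\setminus\Delta\to Y_M.$$

Let $\Omega=\omega+d((H-h)\vartheta)$ be the closed coupling form on $Y_M$. Here $\vartheta$ is a connection form on $S_M$ for the character through which $G$ acts on $Y$. Each loop lies in a fibre of $Y_M$, where $\vartheta$ vanishes. So by Stokes' theorem the $\Omega$-area of a trajectory is $\eps(\gamma)$.

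Write $[\Omega]=\sum r_ic_1(L_i)$, with $r_i\in\R$ and Hermitian line bundles $L_i$ on $Y_M$. Choose connections whose Chern forms satisfy the same equation, and generic sections $\xi_i$. Put $D=\sum r_i\,\xi_i^{-1}(0)$. The corresponding combination of the connection forms, in the trivialisations $\xi_i/|\xi_i|$, is a $1$-form $\alpha$ defined off $D$. It satisfies
\begin{equation}\label{Eq Stokes}
\Sigma\cdot D=\int_\Sigma\Omega-\int_{\partial\Sigma}\alpha
\end{equation}
for each compact oriented surface $\Sigma\to Y_M$ whose boundary avoids $D$. Let $Z=\sigma^{-1}(D)$. For a loop $x\in P$ that avoids $D$, let $\ell(x)=\int_x\alpha$.

Let $S\to P$ be a closed oriented surface in general position, and $\hat S$ its real oriented blow-up at $S\cap\Delta$. Then $\sigma$ extends to $\hat S$. The boundary circle over an intersection point $x$ of sign $\pm$ covers the loop $x$ with degree $\mp1$. So \eqref{Eq Stokes} gives
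\begin{equation}\label{Eq cocycle}
S\cdot Z-\sum_{x\in S\cap\Delta}\pm\,\ell(x)=\int_{\hat S}\sigma^*\Omega .
\end{equation}

{\bf Step 2: the operators.}
A {\bf marked trajectory} is a trajectory $\gamma$, possibly constant, together with a point $\gamma(\tau)\in P$ on it. Let $\gamma_{\geq\tau}$ be the cylinder in $Y_M$ between the mark and the input generator $x_+$. Define
$$
\mathrm{wt}(\gamma,\tau)=\ell(\gamma(\tau))+\int_{\gamma_{\geq\tau}}\Omega=\ell(x_+)+\gamma_{\geq\tau}\cdot D,
$$
where the equality is \eqref{Eq Stokes}. The second expression shows that $\mathrm{wt}$ is locally constant, except where the marked loop crosses $D$.

By Sard's theorem we may assume that $\Delta$ and $D$ avoid the generators, and that all incidence conditions below are transverse on all strata of the moduli spaces. In the two-dimensional spaces of marked trajectories, count the following points, with their signs and the factor $T^{\eps(\gamma)}$:
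\begin{itemize}
\item $U$ counts those with $\gamma(\tau)\in\Delta$;
\item $A_\Delta$ counts the same points, multiplied by $\mathrm{wt}(\gamma,\tau)$;
\item $A_Z$ counts those with $\gamma(\tau)\in Z$, with the multiplicities $r_i$.
\end{itemize}
Put $A=A_Z-A_\Delta$.

These conditions involve only the base parameter and the value of the cylinder at one point. So compactness is as for the quantum cap product \cite{PSS}. Bubbling has codimension two, and it does not occur in cut-down spaces of dimension at most one. Boundary points at which the mark passes between a gradient segment and a Floer cylinder cancel in pairs.

{\bf Step 3: the relations.}
Consider a three-dimensional space of marked trajectories. The condition $\gamma(\tau)\in\Delta$ cuts out a $1$-manifold whose ends are broken trajectories. This gives $dU=Ud$.

Now count the same ends with the weight $\mathrm{wt}$. If the mark lies on the piece nearer the input, the weight is that of this piece. If it lies on the other piece, the weight is that of the marked piece plus the energy of the piece nearer the input. So the ends contribute
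$$dA_\Delta-A_\Delta d-U\dot d,$$
and this is balanced by the jumps of $\mathrm{wt}$ along the $1$-manifold.

Next take the real oriented blow-up of the three-dimensional space along this $1$-manifold. The map $\sigma$ extends to it, and the preimage of $D$ is a weighted $1$-manifold with boundary. Its broken ends contribute $dA_Z-A_Zd$. Its other boundary points are those where $\gamma(\tau)\in\Delta$ and the marked loop meets $D$. These are exactly the points where $\mathrm{wt}$ jumps.

The two contributions of such a point cancel in $A_Z-A_\Delta$. To see this, apply \eqref{Eq cocycle} to the boundary $S$ of a small ball around the point, and shrink the ball. The right side tends to zero. The term $S\cdot Z$ is the contribution of the boundary point. The sum of the two terms $\pm\ell$ tends to the jump of $\mathrm{wt}$, because $\mathrm{wt}-\ell$ is continuous. Hence $dA-Ad=\pm U\dot d$, with a universal sign fixed by the orientation conventions.

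{\bf Step 4: zero energy.}
The zero-energy trajectories are the Morse trajectories of $X_M$, and on them $\mathrm{wt}=\ell$. So $U$ and $A$ induce the Morse-theoretic cup products with the classes dual to $\Delta$ and to the weighted cycle $Z-\ell\Delta$ in $X_M$. The first class is $\chi$.

On $B$ we have $H-h=0$. So the pull-back of $\Omega$ to $\mathcal C|_{X_M}$ is the pull-back of $\omega|_B$, which descends to the reduced form on the orbifold $B/S^1$. By \eqref{Eq cocycle}, the second class is therefore the pull-back $\eta$ of the reduced class along $X_M\to B/S^1$. As $\dim_\R B/S^1\leq2n-2$, we have $\eta^n=0$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm collapse}}
Abbreviate $\eps_M=\eps(K_M)$ and $\nu=2n+N$. We first show that
\begin{equation}\label{Eq descent}
\eps_M<\infty\quad\Longrightarrow\quad\eps_{M+\nu}<\eps_M .
\end{equation}
Let $\partial,\partial'$ be the minimal differentials of $K_{M+\nu}$ and $K_M$. The quotient map induces a chain map $\pi$ between the minimal models, so $\pi\partial=\partial'\pi$. Its zero-energy part $\pi_0$ is surjective, hence so is $\pi$. Thus $\eps:=\eps_{M+\nu}\leq\eps_M$, and $\pi_0\partial_\eps=\partial'_\eps\pi_0$.

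Proposition \ref{Prop connection} and Lemma \ref{Lemma connection} give $\chi^{2n}\partial_\eps=0$. Since $u^N=0$, the class $(mz)^\nu=(\chi-bu)^\nu$ is a multiple of $\chi^{2n}$. As $m\geq1$, we get $z^\nu\partial_\eps=0$. In $H^*(X_0)[z]/z^{M+\nu+1}$, the kernel of $z^\nu$ consists of the multiples of $z^{M+1}$, so it equals $\ker\pi_0$. Therefore $\partial'_\eps\pi_0=0$, and so $\partial'_\eps=0$. This proves \eqref{Eq descent}.

Now suppose that $\eps_0<\infty$. Let $\Gamma$ be the monoid generated by the energies of Floer cylinders and spheres for the unperturbed $I$, within the compact region provided by the maximum principle. By Gromov compactness, $\Gamma\cap(0,\eps_0]$ is finite, say with $R$ elements. Gromov compactness also lets us choose the data for $K_{R\nu}$ so close to $I$ that every trajectory of energy at most $\eps_0$ has its energy in $\Gamma$. Then \eqref{Eq descent} and Lemma \ref{Lemma minimal} give $R+1$ distinct elements
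$$\eps_0>\eps_\nu>\cdots>\eps_{R\nu}$$
of $\Gamma\cap(0,\eps_0]$. This is a contradiction, so $\eps_0=\infty$.

We conclude that $\dim_\K H(C_p/u^NC_p)=\dim H^*(S^{2N-1}\times_{S^1}B)$ for every $N$. The equivariant Morse complex of $B$ over $\ku$ yields the same numbers, so Lemma \ref{Lemma modules}(1) gives the first claim. The case $N=1$ is the non-equivariant claim. \qed

\section{Structural results for equivariant Floer cohomology}

\subsection{Proof of Theorem \ref{Thm wall}}
If $a\neq pb$, the action on $B_p$ is locally free. So Theorem \ref{Thm collapse} gives $H(C_p)\cong H^*(B_p/S^1;\K)$, with $u$ acting by a non-zero multiple of $\mathbf e_p$. Rescaling degree by degree removes this multiple. The module is torsion, so by \eqref{Eq LES} the map $\psi_p$ becomes an isomorphism after inverting $u$.

(1) Let $(a,b)\neq(0,0)$. Then $a=pb$ for at most one $p$. So any generic $\lambda$ can be joined, without crossing that value, either to $0^+$ or to $k^+$ for a large integer $k$. By (F2), $W_\lambda$ has rank $y$.

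On the other hand, Lemma \ref{Lemma minimal} applied to the Floer complex of $\lambda H$ gives
$$\dim HF^*(H_\lambda)\leq\dim H^*(\F)=y.$$
By Lemma \ref{Lemma modules}(1), $W_\lambda$ is free with reduction $HF^*(H_\lambda)$. In particular the inequality is an equality. So the minimal differential for $\lambda H$ vanishes, which gives the direct sum decomposition. For the weight $(0,0)$ we have $W_\lambda=HF^*(H_\lambda)[\![u]\!]$, so the claim holds there too.

(2) The connecting map in \eqref{Eq LES} goes from a torsion module to a free one, so it vanishes. Thus $\psi_p$ is injective and $\coker\psi_p=H(C_p)$.

(3) Here the action on $B_p$ is trivial, so \eqref{Eq LES} and Theorem \ref{Thm collapse} give an exact sequence
$$0\to\coker\psi_p\to H^*(B_p;\K)[\![u]\!]\to\ker\psi_p\to0 .$$
The cokernel is therefore free, so each invariant factor is $1$ or $0$. By (1), the kernel and cokernel have the same rank, which must be $\kappa_p$. \qed

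\subsection{Proof of Theorem \ref{Thm main}}
By Theorem \ref{Thm wall}, the $W_\lambda$ are free of rank $y$ and the continuation maps are eventually injective. So $W$ is torsion-free of rank $y$, and $W/uW=\varinjlim HF^*(H_\lambda)=SH^*(Y)$. By Lemma \ref{Lemma modules}(2), $W/W_{\mathrm{div}}$ is free of rank $s$, and hence $W_{\mathrm{div}}\cong\kuu^e$.

Modulo $u$, the map $V\to W/W_{\mathrm{div}}$ is the surjection in (F3). So it is surjective, by Nakayama's lemma, and it splits. Write $V=V_1\oplus V_0$, where $V_0=c^{-1}(W_{\mathrm{div}})$. Then $V_0/uV_0=E_0$, the map $c$ is injective on $V_1$, and $W=c(V_1)\oplus W_{\mathrm{div}}$.

After inverting $u$, every $\psi_p$ is an isomorphism, except that $\psi_{a/b}$ has nullity $\kappa$. So $\ker c$ has rank $\kappa$. It lies in $V_0$, and it is a direct summand because $W$ is torsion-free. Write $V_0=V_2\oplus\ker c$. The image of a basis of $V_2$ is linearly independent over $\kuu$, so it extends to a basis of $W_{\mathrm{div}}$. This is the stated normal form.

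Finally, $E^\infty SH^*(Y)=W[u^{-1}]$. As $W$ is torsion-free, the long exact sequence induced by $0\to\ku\xrightarrow{u}\kuu\to\mathbb F\to0$ gives $E^+SH^*(Y)=W[u^{-1}]/uW\cong\mathbb F^s$. \qed

\subsection{Proof of Theorem \ref{Thm size}}
By definition, $\PP^p_1$ is the kernel of $V/uV\to W_{p^+}/uW_{p^+}$. So the first claim follows from Theorem \ref{Thm wall}(1). The number of boxes is $\dim_\K\coker c_{p^+}$. This is additive under composition of injective maps, so Theorem \ref{Thm wall}(2) gives the first formula.

For the second, let $q=l/m$ in lowest terms, and $Y'=Y^{\Z/m}\cap\{H\leq h\}$, so that $\partial Y'=B_q$. Let $n^+_\alpha$ and $n^-_\alpha$ count the positive and the negative weights at $\F_\alpha$ that are divisible by $m$. The functions $H$ on $Y'$ and $-H$ on $(Y',B_q)$ are equivariantly perfect \cite{AB,Ki}. So $H^*_{S^1}(Y')$ and $H^*_{S^1}(Y',B_q)$ are free over $\R[u]$, with generators those of $H^*(\F_\alpha)$ raised in degree by $2n^-_\alpha$ and $2n^+_\alpha$ respectively.

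As $H^*_{S^1}(B_q)$ is torsion, the connecting map in the sequence of the pair vanishes. So the Poincar\'e polynomial of $B_q/S^1$ is
$$\sum_\alpha P_{\F_\alpha}(t)\,\frac{t^{2n^-_\alpha}-t^{2n^+_\alpha}}{1-t^2}.$$
Its value at $t=1$ is $\sum_\alpha\dim H^*(\F_\alpha)(n^+_\alpha-n^-_\alpha)$. Now sum over $q\leq p$. A weight $w$ is counted precisely when $q\in|w|^{-1}\Z$, which happens $\lfloor|w|p\rfloor$ times. \qed

\section{Example: Calabi--Yau vector bundles}

We use the notation of Theorem \ref{Thm bundles}, so now $n=\dim_\C X$. Put $\rho=rk$ and $a_j=a-jb\neq0$, and let $x_1,\ldots,x_r$ be the Chern roots of $\E$. As $c_1(Y)=0$, the complexes are $\Z$-graded with $T$ in degree zero.

\subsection{The classical limit of the continuation map}

\begin{lm}\label{Lemma classical}
In suitable homogeneous bases, $c_{k^+}$ is an endomorphism of $H^*(X)\otimes\Lambda[u]$ of degree $2\rho$, extended to $\ku$. Modulo $T^{>0}$, and up to signs of the class and of $u$, it is multiplication by
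$$\mathbf e=\prod_{j=1}^k\prod_{i=1}^r(x_i+a_ju).$$
\end{lm}
\begin{proof}
Use the Hamiltonians $\lambda H$, with $H\geq0$ vanishing exactly on $X$. The zero-energy complex is the Morse complex of $X$ tensored with $\R[u]$. The splitting in Lemma \ref{Lemma minimal} can be made $u$-linearly, and it is polynomial in $u$ by the grading. The minimal differential vanishes, since $W_\lambda$ has rank $y$. This provides the bases.

Use a homotopy $\lambda_\tau H$ with $\partial_\tau\lambda_\tau\leq0$, from slope $k^+$ at $\tau=-\infty$ to slope $0^+$ at $\tau=+\infty$. A solution $v$ is counted with the exponent
$$\int|\partial_\tau v|^2-\int(\partial_\tau\lambda_\tau)H(v)\geq0,$$
which vanishes only for constant maps into $X$.

At the constant map to $x$, the linearised operator on $T_xX$ is surjective, and its kernel consists of the constants. On the Fourier mode $e^{2\pi ijt}\E_x$ it is $\partial_\tau-2\pi(j-\lambda_\tau)$. This is invertible unless $1\leq j\leq k$. In that case it is injective with cokernel $\E_x$, on which the circle acts with weight $a_j$.

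So the constant solutions form a clean family, with equivariant obstruction bundle $\bigoplus_{j=1}^k\E\otimes\C_{a_j}$. Such a family contributes the Euler class of its obstruction bundle \cite[Sec.\,7.2]{MS}. Indeed, after perturbing by a generic section of that bundle on $X\times\CP^\infty$, the solutions that remain are the Morse trajectories through its zero set. This Euler class is $\mathbf e$.
\end{proof}

Calculations of this kind for line bundles appear in \cite{R14,LJ1}. Let $\gamma_k$ be multiplication by $\mathbf e|_{u=1}$ on $H^*(X;\R)$. A minor that is non-zero modulo $T^{>0}$ is non-zero. So if $\gamma_k$ is transverse, then so is $c_{k^+}|_{u=1}$, and Lemma \ref{Lemma transverse} gives both formulas of Theorem \ref{Thm bundles}. It remains to prove that $\gamma_k$ is transverse.

\subsection{Proof of Theorem \ref{Thm bundles}(1)}
Let $\mathbb P_k$ be the weighted projectivisation of $\E^{\oplus k}$, with weight $|a_j|$ on the $j$-th summand. It is a projective orbifold of dimension $n+\rho-1$. Multiplication by $\mathbf e$ is injective, and the $a_j$ have the same sign, so the Gysin sequence gives
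$$H^*(X)[u]/(\mathbf e)\cong H^*(\mathbb P_k).$$
Up to sign, $u$ is the pull-back of an ample class along the map $\pi$ from $\mathbb P_k$ to the weighted projectivisation of $(\C^L)^{\oplus k}$.

We claim that $\pi$ is semismall, that is, the fibre product of $\pi$ with itself has dimension at most $n+\rho-1$. Let $S_\delta\subset X\times X$ be the locus where $\dim(\E_x\cap\E_{x'})=\delta$, for $1\leq\delta\leq r$. Over $S_\delta$, the fibre product has dimension $\dim S_\delta+k\delta-1$. The hypothesis says that $\dim S_\delta+\delta\leq n+r$. Adding $(k-1)\delta\leq(k-1)r$ proves the claim.

The pull-back of an ample class by a semismall map satisfies hard Lefschetz \cite{dCM}. This also holds for the orbifold $\mathbb P_k$: it is rationally smooth, so $R\pi_*\Q[\dim\mathbb P_k]$ is a semisimple perverse sheaf of geometric origin, to which \cite[Thms.\,6.2.5, 6.2.10]{BBD} apply. Thus
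\begin{equation}\label{Eq HL}
u^j\text{ is injective on }H^{i'}(\mathbb P_k)\quad\text{for }j\leq n+\rho-1-i'.
\end{equation}

Suppose that $\gamma_k$ is not transverse. Then there is a class $v\neq0$ of one parity, with top degree $i$, such that $\gamma_kv$ has top degree $i'<2n-i$. Homogenise $v$ and $\gamma_kv$ to classes $\tilde v,\tilde w$ of degrees $i,i'$. Then $\mathbf e\,\tilde v=u^j\tilde w$, where $j=\rho+(i-i')/2$. As $i+i'\leq2n-2$ and $\rho\geq n$, we have
$$1\leq j\leq n+\rho-1-i'.$$
By \eqref{Eq HL}, $\tilde w$ vanishes in $H^*(\mathbb P_k)$, so $\tilde w=\mathbf e\,v'$ for some $v'$. Then $\tilde v=u^jv'$. This is impossible, since $\tilde v$ is not divisible by $u$. \qed

\subsection{Proof of Theorem \ref{Thm bundles}(2)}
Put $\sigma_d=\sum_{j=1}^ka_j^{-d}$. Up to a non-zero constant, $\gamma_k$ is multiplication by
$$\exp\Big(\sum_{d\geq1}\frac{(-1)^{d-1}}{d}\,\sigma_d\sum_ix_i^d\Big).$$
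As $k\to\infty$, we have $|\sigma_1|\to\infty$, and $\sigma_d/\sigma_1^d\to0$ for $d\geq2$. Indeed, for $b\neq0$ these $\sigma_d$ are bounded, and for $b=0$ they equal $k/a^d$.

Conjugate by the automorphism that scales $H^i(X)$ by $|\sigma_1|^{-i/2}$. This preserves transversality, and the resulting maps converge to $\exp(\mathsf L)$, where $\mathsf L$ is multiplication by $\pm c_1(\E)=\mp c_1(X)$. Transversality is an open condition, so it suffices to check it for $\exp(\mathsf L)$.

Since $X$ is Fano, hard Lefschetz makes $\mathsf L$ the raising operator of an $\mathfrak{sl}_2$-action, with lowering operator $\mathsf L'$. In $SL_2$ we have $\exp(\mathsf L)=\exp(\mathsf L')\,\mathsf w\,\exp(\mathsf L')$, where the Weyl element $\mathsf w$ exchanges $H^i$ and $H^{2n-i}$. As $\exp(\mathsf L')$ preserves every $H^{\leq i}$, the map $\exp(\mathsf L)$ is transverse. \qed

\subsection{The case $Y=T^*\CP^1$}
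Here $n=r=1$, and $\gamma_k$ is a non-zero multiple of multiplication by $1+\sigma_1c_1(\E)$. It is transverse exactly when $\sigma_1\neq0$, and then $f_k=t^{k-1}+t^{k+1}$. The terms $a_j^{-1}$ change sign at most once as $j$ grows, and never if $ab\leq0$. So their partial sums vanish for at most one $k\geq1$, and for none if $ab\leq0$. This proves the claims of Example \ref{Ex TCP1}.

\begin{thebibliography}{RZ4}
\bibitem[AS]{AS} M. Atallah and E. Shelukhin, \emph{Hamiltonian no-torsion}, Geom. Topol. 27 (2023).
\bibitem[AB]{AB} M. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983).
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[BM]{BM} W. Borho and R. MacPherson, \emph{Partial resolutions of nilpotent varieties}, Ast\'erisque 101--102 (1983).
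\bibitem[dCM]{dCM} M. A. de Cataldo and L. Migliorini, \emph{The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).
\bibitem[Gi]{Gi} A. Givental, \emph{Homological geometry I. Projective hypersurfaces}, Selecta Math. 1 (1995).
\bibitem[Ir]{Ir} H. Iritani, \emph{Shift operators and toric mirror theorem}, Geom. Topol. 21 (2017).
\bibitem[Ka]{Ka} I. Kaplansky, \emph{Infinite abelian groups}, University of Michigan Press, 1954.
\bibitem[Ki]{Ki} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.
\bibitem[LJ1]{LJ1} T. Liebenschutz-Jones, \emph{An intertwining relation for equivariant Seidel maps}, arXiv:2010.03342.
\bibitem[LJ2]{LJ2} T. Liebenschutz-Jones, \emph{Shift operators and connections on equivariant symplectic cohomology}, arXiv:2104.01891.
\bibitem[MO]{MO} D. Maulik and A. Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque 408 (2019).
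\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., AMS, 2012.
\bibitem[MR]{MR} M. McLean and A. F. Ritter, \emph{The McKay correspondence for isolated singularities via Floer theory}, arXiv:1802.01534.
\bibitem[PSS]{PSS} S. Piunikhin, D. Salamon and M. Schwarz, \emph{Symplectic Floer--Donaldson theory and quantum cohomology}, in Contact and symplectic geometry, Cambridge University Press, 1996.
\bibitem[R14]{R14} A. F. Ritter, \emph{Floer theory for negative line bundles via Gromov--Witten invariants}, Adv. Math. 262 (2014).
\bibitem[RZ1]{RZ1} A. F. Ritter and F. \v{Z}ivanovi\'c, \emph{Filtrations on quantum cohomology from the Floer theory of $\C^*$-actions}, arXiv:2304.13026.
\bibitem[RZ2]{RZ2} A. F. Ritter and F. \v{Z}ivanovi\'c, \emph{Filtrations on quantum cohomology via Morse--Bott--Floer spectral sequences}, arXiv:2304.14384.
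\bibitem[RZ3]{RZ3} A. F. Ritter and F. \v{Z}ivanovi\'c, \emph{Filtrations on equivariant quantum cohomology and Hilbert--Poincar\'e series}, arXiv:2410.17237.
\bibitem[RZ4]{RZ4} A. F. Ritter and F. \v{Z}ivanovi\'c, \emph{Quantum cohomology and Floer invariants of semiprojective toric manifolds}, arXiv:2501.09011.
\bibitem[Se]{Se} P. Seidel, \emph{Connections on equivariant Hamiltonian Floer cohomology}, Comment. Math. Helv. 93 (2018).
\bibitem[Zh]{Zh} J. Zhao, \emph{Periodic symplectic cohomologies}, J. Symplectic Geom. 17 (2019).
\end{thebibliography}

\end{document}
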